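\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\Tr{{\mathrm{Tr}}}
\def\g{{\mathfrak g}}

\title{Skew Hadamard Difference Sets, Paley Type Sets,\\
and the Defect of Non-Elementary Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
It is conjectured that an abelian group containing a skew Hadamard difference set is elementary abelian. We do not settle this conjecture, but we measure how close a non-elementary group comes to violating it. To an abelian $p$-group $G$ of nonsquare order $v$ we attach an integer $\Delta(G)\ge0$, which vanishes exactly when $G$ contains a skew Hadamard difference set ($p\equiv3\bmod4$) or a Paley type partial difference set ($p\equiv1\bmod4$). For every odd $k$ we construct a function on $\Z_{p^2}^2\times\Z_p^k$ that satisfies all the parity and divisibility conditions of such a set and has the required values $\pm1$ outside a subgroup of order at most $\sqrt{pv}$. This gives $\Delta(G)=O(\sqrt v)$ for fixed $p$. We also prove a quantitative form of the exponent bound of Chen, Xiang and Sehgal, which shows that the construction is optimal for $k=1$. Finally, we rule out $\Z_{p^2}^r\times\Z_p$ for every $r$. The main tools are Galois rings and a transfer matrix of quadratic Gauss sums.
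\end{abstract}

\section{Introduction}
We refer to \cite{bjl} for difference sets and to \cite{M94} for partial difference sets and strongly regular Cayley graphs. All groups are finite, abelian and written additively.

A difference set $D$ in a group $G$ is \emph{skew Hadamard} if $D$, $-D$ and $\{0\}$ partition $G$. Its symmetric counterpart is a \emph{Paley type partial difference set}, that is, the connection set of a strongly regular Cayley graph with parameters $(v,\frac{v-1}2,\frac{v-5}4,\frac{v-1}4)$. The nonzero squares of a finite field give examples of both kinds. Many more examples are known. They come from unions of cyclotomic classes \cite{FX12}, from rationality of relative Gauss sums \cite{Mo13}, from groups of order $q^3$ \cite{Mu10}, and from recursive constructions \cite{T71,Mo20}.

Paley type partial difference sets of square order occur in groups of arbitrary exponent.

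\begin{theorem}[\cite{LM95}]\label{thm:LM}
For every odd prime $p$ and every $s\ge1$, the group $\Z_{p^s}^2$ contains a Paley type partial difference set.
\end{theorem}

In contrast, all known examples of nonsquare order lie in elementary abelian groups. The following conjecture appears as Problem~14 in the recent survey \cite{EKLO}; see also \cite{Mo20}.

\begin{conjecture}\label{con}
An abelian group containing a skew Hadamard difference set is elementary abelian.
\end{conjecture}

The main restrictions in the literature are as follows. See \cite{Sa14} for a version covering both residues of $p$ modulo $4$.

\begin{theorem}[\cite{J66,CM72,CXS94}]\label{thm:known}
Let $G$ contain a skew Hadamard difference set. Then $|G|=p^n$ with $p\equiv3\pmod4$ prime and $n$ odd. If $G$ has exponent $p^s$ with $s\ge2$, then its largest cyclic factor is repeated and $s\le(n+1)/4$.
\end{theorem}

Throughout the paper, $p$ is an odd prime and $G$ has order $v=p^n$ with $n$ odd. Let $\eta$ be the Legendre symbol modulo $p$, let $\zeta_m=e^{2\pi i/m}$, and put
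\[
\g=\sum_{t\in\F_p}\eta(t)\zeta_p^t,\qquad \gamma=p^{(n-1)/2}\g .
\]
Thus $\gamma^2=\eta(-1)v$. A subset $D\subseteq G\setminus\{0\}$ of size $(v-1)/2$ is called a \emph{Paley type set} if $\chi(D)=(-1\pm\gamma)/2$ for all nontrivial characters $\chi$. These are the skew Hadamard difference sets when $p\equiv3\pmod4$, and the Paley type partial difference sets when $p\equiv1\pmod4$.

For $f\colon G\to\Z$ write $\chi(f)=\sum_xf(x)\chi(x)$ and $\|f\|^2=\sum_xf(x)^2$. Let
\[
\Lambda(G)=\{f\colon G\to\Z\mid \chi(f)\in\gamma\Z\ \text{for all characters }\chi\}.
\]
We call $f$ \emph{admissible} if $f\in\Lambda(G)$ and $f(x)$ is an odd integer for every $x\ne0$. The \emph{defect} of $G$ is
\[
\Delta(G)=\min\{\|f\|^2\mid f\text{ admissible}\}-(v-1).
\]
By Lemma~\ref{le:basic} below, $\Delta(G)=0$ if and only if $G$ contains a Paley type set. So Conjecture~\ref{con} asserts that $\Delta(G)>0$ for non-elementary $G$ when $p\equiv3\pmod4$.

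Our aim was to decide the conjecture, and we fall short of it. We prove the following results instead. The first is our main construction.

\begin{theorem}\label{thm:main}
Let $d$ and $k$ be odd, let $q=p^d$, and let $G=\Z_{p^2}^{2d}\times\Z_p^{dk}$. There is an admissible function $f$ on $G$ with $|f|\le q$ that takes only the values $\pm1$ outside a subgroup of order at most $\sqrt{qv}$. Moreover,
\[
\Delta(G)<2q^{3/2}\sqrt v,
\]
and $\Delta(G)\le(q-1)(q^2-1)$ if $k=1$.
\end{theorem}

The second result bounds the defect from below. Parts (i) and (ii) are quantitative forms of the last two assertions of Theorem~\ref{thm:known}.

\begin{theorem}\label{thm:lower}
Let $s\ge2$.
\begin{itemize}
\item[(i)] If $G=\Z_{p^s}\times B$ with $\exp B<p^s$, then $\Delta(G)>(1-2/p)v$.
\item[(ii)] If $G=\Z_{p^s}^2\times B$ with $|B|=p^k$ and $k<2s-1$, then $\Delta(G)\ge(p-1)(p^{2s-k-1}-1)$.
\item[(iii)] If $G=\Z_{p^s}^r\times B$ with $r\ge2$ even and $|B|<p^{2s-1}$, then $\Delta(G)>0$.
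\item[(iv)] If $G=\Z_{p^2}^r\times\Z_p$ with $r\ge1$, then $\Delta(G)>0$.
\end{itemize}
\end{theorem}

Parts (iii) and (iv) exclude infinite families of groups of unbounded rank that Theorem~\ref{thm:known} allows. Part (ii) and Theorem~\ref{thm:main} meet exactly at order $p^5$.

\begin{corollary}\label{cor:exact}
For every odd prime $p$, we have $\Delta(\Z_{p^2}^2\times\Z_p)=(p-1)(p^2-1)$.
\end{corollary}

For $p=3$, an optimal function has the wrong absolute value at only two of the $243$ elements (Example~\ref{ex}). We also show that $\Delta(G)=o(v)$ is possible when the exponent is as large as $v^{1/2-o(1)}$ (Corollary~\ref{cor:exp}). For comparison, Theorem~\ref{thm:known} bounds the exponent by about $v^{1/4}$ when $\Delta(G)=0$.

\section{Lower bounds for the defect}
\subsection{Preliminary}
Write $1_X$ for the indicator function of a set $X$, and put $\delta=1_{\{0\}}$. Write $G[m]=\{x\in G\mid mx=0\}$. By an \emph{orbit} of elements or of characters we mean an orbit under the integers prime to $p$. An element of order $p^i>1$ lies in an orbit of size $p^{i-1}(p-1)$.

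Suppose that $H<K\le G$ and $|K:H|=p$. Identify $K/H$ with $\F_p$. Let $\tau_{K/H}$ be the function equal to $\eta(x+H)$ for $x\in K$, and to $0$ elsewhere. Up to sign it does not depend on the identification. We have
\begin{equation}\label{eq:tau}
\chi(\tau_{K/H})=
\begin{cases}
\pm|H|\g&\text{if $\chi$ is trivial on $H$ and nontrivial on $K$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Hence $p^e\tau_{K/H}\in\Lambda(G)$ as soon as $p^e|H|\ge p^{(n-1)/2}$. Summing such functions along a composition series shows that admissible functions exist, so $\Delta(G)$ is well defined.

The next lemma is essentially the divisibility criterion of \cite{CXS94}.

\begin{lemma}\label{le:basic}
Let $f\in\Lambda(G)$ and put $f^*(\chi)=\chi(f)/\gamma$.
\begin{itemize}
\item[(i)] For $a$ prime to $p$ we have $f(ax)=\eta(a)f(x)$ and $f^*(\chi^a)=\eta(a)f^*(\chi)$. In particular, $f(0)=0$.
\item[(ii)] If $f$ is admissible, then $f^*(\chi)$ is odd for every nontrivial $\chi$.
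\item[(iii)] $\Delta(G)=0$ if and only if $G$ contains a Paley type set.
\end{itemize}
\end{lemma}
\begin{proof}
The Galois automorphism that raises $p$-power roots of unity to the $a$th power sends $\chi(f)$ to $\chi^a(f)$ and $\gamma$ to $\eta(a)\gamma$. This gives the second identity in (i). The first follows by Fourier inversion.

If $f$ is admissible and $\chi$ is nontrivial, then $\chi(f)\equiv\sum_{x\ne0}\chi(x)=-1\pmod2$. This proves (ii).

If $D$ is a Paley type set, then $2\cdot1_D+\delta-1_G$ is admissible and has squared norm $v-1$. Conversely, let $f$ be admissible with $\|f\|^2=v-1$. Then $f=\pm1$ outside $0$. Parseval's identity gives $\sum_\chi f^*(\chi)^2=v-1$, so $f^*(\chi)=\pm1$ for all nontrivial $\chi$ by (ii). Hence $f^{-1}(1)$ is a Paley type set.
\end{proof}

By (i), the product $f\tau_{K/H}$ is constant on orbits. We use this fact repeatedly.

\begin{lemma}\label{le:pair}
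Let $f\in\Lambda(G)$, and let $K=H+\langle z\rangle$ with $|K:H|=p$ and $z\in p^{e-1}G$, where $e\ge1$. Then
\[
\sum_{x\in G}f(x)\tau_{K/H}(x)\in|H|\,p^{\,e-1-(n-1)/2}\,\Z .
\]
\end{lemma}
\begin{proof}
By Parseval's identity and \eqref{eq:tau}, the sum equals
\[
|H|\,p^{-(n-1)/2}\sum_\chi\epsilon(\chi)f^*(\chi).
\]
Here $\chi$ runs over the characters that are trivial on $H$ and satisfy $\chi(z)\ne1$, and $\epsilon(\chi)$ is the sign in \eqref{eq:tau}. Since $\epsilon(\chi^a)=\eta(a)\epsilon(\chi)$, the summand is constant on orbits. Each of these characters has order at least $p^e$, so each orbit has size divisible by $p^{e-1}$.
\end{proof}

\subsection{Restrictions to subgroups}
We now prove the first two parts of Theorem~\ref{thm:lower}. Let $f$ be admissible.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
The subgroup $S=G[p^{s-1}]$ has index $p$. Let $\chi$ have order $p^s$. The characters agreeing with $\chi$ on $S$ are the $p$ powers $\chi^a$ with $a\equiv1\pmod{p^{s-1}}$. They all take the same value on $f$. Averaging over them gives $\chi(f|_S)=\chi(f)$, which has absolute value at least $\sqrt v$ by Lemma~\ref{le:basic}(ii).

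There are $v(p-1)/p^2$ characters of $S$ arising in this way. Parseval's identity on $S$ therefore gives $\|f|_S\|^2\ge v(p-1)/p$. The elements outside $S$ contribute at least another $v(p-1)/p$. Hence $\|f\|^2\ge(2-2/p)v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
Here $k$ is odd, so $j=s-(k+1)/2$ is a positive integer. Put $A=\Z_{p^s}^2$ and $S=A[p^j]=p^{s-j}A$. Let $\psi$ be a character of $S$ of order $p^i>1$. We claim that
\begin{equation}\label{eq:claim}
\psi(f|_S)\in p^j\g\,\Z .
\end{equation}

Choose a basis $e_1,e_2$ of $A$ with $\psi(p^{s-j}e_1)=1$ and $\psi(p^{s-j}e_2)=\zeta_{p^i}$. Put
\[
z=p^{s-j+i-1}e_2,\qquad H=\langle e_1,pz\rangle,\qquad K=\langle e_1,z\rangle,\qquad\tau=\tau_{K/H}.
\]
Then $H\cap S=\ker\psi$ and $K\cap S=\ker\psi^p$. For a $p$-power root of unity $\zeta$, the average of $\eta(a)\zeta^a$ over the units $a$ is zero unless $\zeta$ has order $p$. Averaging over orbits therefore gives
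\[
\psi(f|_S)=\pm\frac{\g}{p-1}\sum_{x\in S}f(x)\tau(x).
\]
The sum on the right is divisible by $p-1$. Every element of $K\setminus S$ has order greater than $p^j$, so
\[
\sum_{x\in S}f(x)\tau(x)\equiv\sum_{x\in G}f(x)\tau(x)\pmod{p^j}.
\]
Apply Lemma~\ref{le:pair} with $|H|=p^{s+j-i}$ and $e=s-j+i$. The exponent of $p$ that it provides is
\[
(s+j-i)+(s-j+i-1)-\frac{2s+k-1}2=j.
\]
This proves \eqref{eq:claim}.

Since $\psi(f|_S)\equiv-1\pmod2$, it is nonzero, and so $|\psi(f|_S)|^2\ge p^{2j+1}$. Parseval's identity on $S$ gives $\|f|_S\|^2\ge p(p^{2j}-1)$. Hence $\Delta(G)\ge(p-1)(p^{2j}-1)$, and $2j=2s-k-1$.
\end{proof}

\subsection{Groups of larger rank}
In larger rank we replace Parseval's identity by a degree argument.

\begin{lemma}\label{le:degree}
Let $f$ be admissible with $\|f\|^2=v-1$, and let $S\le G[p]$ have rank $t\ge1$. Then there are subgroups $H_0<K_0\le S$ with $|K_0:H_0|=p$ such that $H_0$ has rank at least $\lfloor t/2\rfloor$ and
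\[
\sum_{x\in G}f(x)\tau_{K_0/H_0}(x)\not\equiv0\pmod p .
\]
\end{lemma}
\begin{proof}
Write $f|_S$ modulo $p$ as a polynomial on $\F_p^t$ of degree at most $p-1$ in each variable. By Lemma~\ref{le:basic}(i), all its monomials have degree congruent to $(p-1)/2$ modulo $p-1$. A polynomial of degree less than $t(p-1)$ has sum zero over $\F_p^t$, whereas $\sum_{x\in S}f(x)^2\equiv-1\pmod p$. So $f|_S$ has degree at least $t(p-1)/2$.

Let $\prod x_i^{a_i}$ be a monomial of maximal degree in $f|_S$, and put $\varphi=\prod x_i^{p-1-a_i}$. By maximality, this is the only monomial that contributes to $\sum_Sf\varphi$. Hence $\sum_Sf\varphi\ne0$ in $\F_p$. Also $\deg\varphi=(c+\frac12)(p-1)$ for an integer $c$ with $0\le c\le(t-1)/2$.

For $e\le p-1$, the $e$th powers of linear forms span the forms of degree $e$ over $\F_p$. Thus $\varphi$ is a linear combination of products
\[
l_0^{(p-1)/2}\,l_1^{p-1}\cdots l_c^{p-1}
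\]
with linear forms $l_i$. As functions on $S$ we have $l_i^{p-1}=1-1_{\ker l_i}$. So $\varphi$ is a linear combination of functions $\eta(l_0)1_{K_0}$, where $K_0$ has codimension at most $c$. One of these has nonzero inner product with $f$. It equals $\pm\tau_{K_0/H_0}$ with $H_0=K_0\cap\ker l_0$, and $H_0$ has rank at least $t-c-1\ge\lfloor t/2\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(iii) and (iv)]
Suppose that $\Delta(G)=0$, and let $f$ attain the minimum. For a subgroup $S\le G[p]$ to be chosen, take $H_0<K_0$ as in Lemma~\ref{le:degree}. Let $z\in K_0\setminus H_0$, let $H$ be any subgroup with $H[p]=H_0$, and put $K=H\oplus\langle z\rangle$.

Then $K[p]=K_0$, so the elements of $K\setminus K_0$ lie in orbits of size divisible by $p$. Hence $\sum f\tau_{K/H}\not\equiv0\pmod p$. By Lemma~\ref{le:pair},
\begin{equation}\label{eq:need}
|H|\,p^{e-1}\le p^{(n-1)/2}\qquad\text{whenever }z\in p^{e-1}G .
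\end{equation}

For (iii), let $S$ be the socle of the factor $\Z_{p^s}^r$. We may take $H\cong\Z_{p^s}^h$ with $h\ge r/2$, and $e=s$. Then \eqref{eq:need} gives $n\ge sr+2s-1$. This means $|B|\ge p^{2s-1}$, a contradiction.

For (iv), part (iii) allows us to assume that $r$ is odd. We have $(n-1)/2=r$. Take $S=G[p]$, so that $H_0$ has rank at least $(r+1)/2$. Let $H$ be generated by $H_0$ and by preimages, under multiplication by $p$, of a basis of $H_0\cap pG$. Then $H[p]=H_0$ and $|H|=|H_0|\,|H_0\cap pG|$.

If $H_0\le pG$, then $|H|\ge p^{r+1}$, contrary to \eqref{eq:need} with $e=1$. Otherwise $H_0+pG=S$, because $pG$ has index $p$ in $S$. We can then choose $z\in pG$, and $|H|\ge p^r$. This contradicts \eqref{eq:need} with $e=2$.
\end{proof}

\section{Constructions of admissible functions}
\subsection{General construction}
We begin with a simple construction that applies to every exponent.

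\begin{theorem}\label{thm:general}
Let $A$ be a $p$-group of square order containing a Paley type partial difference set. Let $V=\Z_p^k$ with $k$ odd, and let $G=A\times V$. Then
\[
\Delta(G)\le\frac{3n^2v}{\min(|A|,|V|)} .
\]
\end{theorem}
\begin{proof}
Let $P$ be $1$ on the partial difference set, $0$ at $0$, and $-1$ elsewhere on $A$. Its character sums are $0$ or $\pm|A|^{1/2}$. Let $c$ be the quadratic character of $\F_{p^k}\cong V$. Then $f_0(a,x)=P(a)c(x)$ lies in $\Lambda(G)$. It vanishes on $A\cup V$ and is $\pm1$ elsewhere.

Let $X$ be the smaller and $Y$ the larger of the groups $A$ and $V$, and write $|X|=p^m$. Choose composition series with $|X_i|=|Y_i|=p^i$, and consider the sequence of subgroups
\[
Y=Y_{n-m},\ \ldots,\ Y_m,\ \ X_1+Y_m,\ \ X_1+Y_{m-1},\ \ X_2+Y_{m-1},\ \ldots,\ X_m+Y_0=X .
\]
It has $n$ steps. Each step is a pair $H<K$ of index $p$ with $p^m\le|H|\le v/p^{m+1}$.

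For each step take $p^e\tau_{K/H}$, where $e\ge0$ is least with $p^e|H|\ge p^{(n-1)/2}$. This function lies in $\Lambda(G)$ and is congruent to $1_K+1_H$ modulo $2$. Its squared norm is
\[
(p-1)\max\Bigl(|H|,\frac v{p|H|}\Bigr)<\frac v{p^m}.
\]
The sum $h$ of these $n$ functions therefore satisfies $h\equiv1_A+1_V\pmod2$ and $\|h\|^2\le n^2v/p^m$. So $f_0+h$ is admissible. Since $h$ is integer valued,
\[
\|f_0+h\|^2\le\|f_0\|^2+2\sum_x|h(x)|+\|h\|^2\le v-1+3\|h\|^2 .\qedhere
\]
\end{proof}

Combining this with Theorems~\ref{thm:LM} and \ref{thm:lower}(ii) gives two-sided bounds.

\begin{corollary}\label{cor:exp}
Let $G=\Z_{p^s}^2\times\Z_p^k$ with $k$ odd and $k<2s-1$. Then
\[
\frac1{p^{2k+1}}\le\frac{\Delta(G)}v\le\frac{3n^2}{p^k}.
\]
In particular, if $s\to\infty$ and $k\sim\sqrt s$, then $\exp G=v^{1/2-o(1)}$ and $0<\Delta(G)=o(v)$.
\end{corollary}

\subsection{Construction from Galois rings}
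The functions of Theorem~\ref{thm:general} may have large coefficients. We now prove Theorem~\ref{thm:main}, in which both the coefficients and the exceptional set are controlled.

Let $q=p^d$ with $d$ odd. In this subsection $\eta$ denotes the quadratic character of $\F_q$. Its Gauss sum is $\Gamma=\pm p^{(d-1)/2}\g$, by the Davenport--Hasse lifting formula \cite{BEW97}. Thus $\Gamma^2=\pm q$. For the group $G$ of Theorem~\ref{thm:main}, which has order $q^{k+4}$, we have $\gamma=\pm\Gamma^{k+4}$. We say that a function has \emph{weight} $w$ if all its character sums lie in $\Gamma^w\Z$. Weights add under tensor products of functions.

On the elementary abelian part we use the matrix
\[
T(x)=\begin{pmatrix}\eta(x)&\delta(x)\\1&0\end{pmatrix},\qquad x\in\F_q .
\]
The trace of a product of an odd number of these matrices is a form of Turyn's construction of conference matrices \cite{T71}. The new point is to run $q+1$ such products at once, one for each direction in a plane, and to attach them to $q+1$ subquotients of a module over a Galois ring.

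The $(r,s)$ entry of $T$ has weight $1+r-s$. Hence the $(r,s)$ entry of $T(x_1)\cdots T(x_k)$, as a function on $\F_q^k$, has weight $k+r-s$. We say that a $2\times2$ matrix is \emph{in state $s$} if its $s$th column has entries $\pm1$ and its other column is zero. Put
\[
B(x,y)=T(x)T(y)=\begin{pmatrix}\eta(x)\eta(y)+\delta(x)&\eta(x)\delta(y)\\\eta(y)&\delta(y)\end{pmatrix}.
\]
The following facts are immediate.

\begin{lemma}\label{le:state}
\begin{itemize}
\item[(i)] $B(0,0)$ is the identity. The matrix $B(x,y)$ is in state $1$ if $y\ne0$, and in state $2$ if $y=0$ and $x\ne0$.
\item[(ii)] $T(t)$ is in state $1$ if $t\ne0$. Right multiplication by $T(0)$ exchanges the two columns.
\item[(iii)] Each of these matrices has exactly one nonzero entry in each row, equal to $\pm1$. Left multiplication by such a matrix preserves the state.
\end{itemize}
\end{lemma}

Let $J$ be the set of the $q+1$ one-dimensional subspaces of $\F_q^2$. For $j\in J$ choose linear coordinates $(x_j,y_j)$ on $\F_q^2$ with $j=\ker y_j$, and put $B_j(w)=B(x_j(w),y_j(w))$. Let
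\[
m=\Bigl\lceil\frac{k-1}4\Bigr\rceil,\qquad m'=\frac{k-1}2-m,\qquad V=(\F_q^2)^m\times\F_q\times(\F_q^2)^{m'}\cong\Z_p^{dk}.
\]
For $(u,t,w)\in V$ define
\[
M_j(u,t,w)=B_j(u_1)\cdots B_j(u_m)\,T(t)\,B_j(w_1)\cdots B_j(w_{m'}).
\]
Its $(r,s)$ entry has weight $k+r-s$.

Now let $R$ be the Galois ring of characteristic $p^2$ with residue field $\F_q$. Put $A=R^2\cong\Z_{p^2}^{2d}$ and $U=pA$. For $j\in J$ choose an $R$-basis $e_j,e_j'$ of $A$ such that $e_j$ spans $j$ modulo $p$, and put $A_j=Re_j+U$. The sets $A_j\setminus U$ partition $A\setminus U$. The map
\[
A_j\longrightarrow\F_q^2,\qquad Xe_j+pZe_j'\longmapsto(x,z)=(X\bmod p,\ Z\bmod p)
\]
is a surjective homomorphism. Its kernel $pRe_j$ has order $q$, and $U$ is the preimage of the line $x=0$. Define
\[
E_j(a)=\begin{pmatrix}\eta(x)\eta(z)&\eta(x)\delta(z)\\\eta(z)&\delta(z)\end{pmatrix}\quad\text{for }a\in A_j,\qquad E_j(a)=0\quad\text{for }a\notin A_j .
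\]
A character sum of an entry of $E_j$ is either $0$, or $q$ times the corresponding sum on $\F_q^2$. Hence the $(r,s)$ entry of $E_j$ has weight $4+r-s$. We also record two properties of $E_j$:
\begin{itemize}
\item[(a)] If $M$ is in state $1$, then $\Tr(E_j(a)M)=\pm\eta(x)\eta(z)\pm\eta(x)\delta(z)$ on $A_j$. This is $\pm1$ on $A_j\setminus U$ and $0$ on $U$.
\item[(b)] If $M$ is in state $2$, then $\Tr(E_j(a)M)=\pm\eta(z)\pm\delta(z)$ on $A_j$. This is $\pm1$ on all of $A_j$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On $G=A\times V$ define
\begin{equation}\label{eq:f}
f(a,u,t,w)=\sum_{j\in J}\Tr\bigl(E_j(a)M_j(u,t,w)\bigr)+1_U(a)\,\eta(t)\,\delta(w).
\end{equation}
Each summand of each trace has weight $(4+r-s)+(k+s-r)=k+4$. The last term has weight $4+4m+1\ge k+4$. Therefore $f\in\Lambda(G)$.

To find the values of $f$, we use Lemma~\ref{le:state} in four cases. For $a\notin U$, only one index $j$ contributes to \eqref{eq:f}.

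\emph{Case 1: $w\ne0$.} Let $j_0$ be the line spanned by the last nonzero $w_i$. Then $M_{j_0}$ is in state $2$ and every other $M_j$ is in state $1$. By (a) and (b), $f=\pm1$ for all $a\in A$.

\emph{Case 2: $w=0$ and $t\ne0$.} Every $M_j$ is in state $1$. By (a), $f=\pm1$ for $a\notin U$. For $a\in U$ we have $f=\eta(t)=\pm1$.

\emph{Case 3: $w=0$, $t=0$ and $u\ne0$.} Let $j_0$ be the line spanned by the last nonzero $u_i$. Because of the factor $T(0)$, the matrix $M_{j_0}$ is in state $1$ and the other $q$ matrices are in state $2$. So $f=\pm1$ for $a\notin U$. For $a\in U$, the value of $f$ is a sum of $q$ terms $\pm1$. It is therefore odd and at most $q$ in absolute value.

\emph{Case 4: $(u,t,w)=0$.} Every $M_j$ equals $T(0)$, so the $j$th trace is $\eta(x)\delta(z)+\eta(z)$ on $A_j$. Again $f=\pm1$ for $a\notin U$. A nonzero $a\in U$ lies in exactly one of the subgroups $pRe_j$. So $f$ is again a sum of $q$ terms $\pm1$.

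Thus $f$ is admissible and $|f|\le q$. Moreover, $f=\pm1$ outside the subgroup
\[
N=\{(a,u,0,0)\mid a\in U,\ u\in(\F_q^2)^m\}.
\]
Since $2m\le(k+1)/2$, we have $|N|=q^{2m+2}\le q^{(k+5)/2}=\sqrt{qv}$.

It remains to estimate the norm. For $a\in U$ let $z_j(a)$ be the coordinate $z$ belonging to $A_j$. If $i\ne j$, then $(z_i,z_j)$ is a bijection from $U$ to $\F_q^2$.

In Case~4 the functions $\eta(z_j)$ are therefore pairwise orthogonal on $U$, and
\[
\sum_{a\in U}f(a,0,0,0)^2=(q+1)\,q(q-1)=q(q^2-1).
\]
If $k=1$, then $N=U$. This gives $\Delta(G)\le q(q^2-1)-(q^2-1)=(q-1)(q^2-1)$.

In Case~3 each of the $q$ functions $\pm\eta(z_j)\pm\delta(z_j)$ has squared norm $q^2$ on $U$, and any two have inner product $\pm1$. Hence
\[
\sum_{a\in U}f(a,u,0,0)^2\le q^3+q(q-1)<2q^3 .
\]
Summing over $u$ gives $\Delta(G)<2q^{2m+3}=2q|N|\le2q^{3/2}\sqrt v$.
\end{proof}

Corollary~\ref{cor:exact} follows from Theorem~\ref{thm:main} with $d=k=1$ and Theorem~\ref{thm:lower}(ii) with $s=2$ and $k=1$.

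\begin{example}\label{ex}
Let $p=3$ and $d=k=1$, so that $G=\Z_9^2\times\Z_3$. The function \eqref{eq:f} satisfies $f(-x)=-f(x)$, and all its character sums are integer multiples of $\sqrt{-243}$. On the eight nonzero elements of $U$ its values lie in $\{\pm1,\pm3\}$, and their squares sum to $24$. So $|f|=3$ at exactly two elements of $G$, and $|f|=1$ at the other $240$ nonzero elements.

By Parseval's identity and Lemma~\ref{le:basic}(ii), exactly two nontrivial characters have $\chi(f)=\pm3\sqrt{-243}$. The other $240$ have $\chi(f)=\pm\sqrt{-243}$. Thus $\Delta(G)=16$. This is the smallest positive defect that any $3$-group can have, since $|f|$ is odd and constant on orbits.
\end{example}

\section{Final remarks}
Conjecture~\ref{con} remains open. Our results show what a proof must be able to detect. If the largest cyclic factor is not repeated, the obstruction has size proportional to $v$. In $\Z_{p^2}^2\times\Z_p^k$ with $p$ fixed, any obstruction has size $O(\sqrt v)$. The function \eqref{eq:f} has the multipliers, the parity and the divisibility of character sums required of a Paley type set. Its values are also correct at all but $O(\sqrt v)$ elements. Hence no argument that tolerates such a set of exceptions can prove the conjecture for these groups.

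The excess in \eqref{eq:f} has a single source. The $q+1$ subgroups $A_j$ overlap in $U$, and on $N$ several of them contribute at the same element. Theorem~\ref{thm:lower}(ii) shows that this excess cannot be removed when $d=k=1$. We do not know whether it can be removed for large $k$. In particular, we do not know whether $\Delta(\Z_{p^2}^2\times\Z_p^k)$ is bounded below by a constant multiple of $\sqrt v$ as $k\to\infty$.

\end{document}
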